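\documentclass[12pt,leqno]{article}

\usepackage[a4paper,total={14cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\lf}{\mathfrak l}
\newcommand{\af}{\mathfrak a}
\newcommand{\PP}{\mathfrak P}
\newcommand{\g}{\mathfrak g}
\newcommand{\wf}{\mathfrak f}
\newcommand{\Qbar}{\overline{\Q}}
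\newcommand{\area}{\operatorname{area}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title{A Class Invariant Smaller than Weber's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weber's function yields generators of class fields whose heights are
asymptotically $72$ times smaller than those of the singular values
of~$j$. We show that this factor can be exceeded on a Shimura curve.
We construct a congruence Fuchsian group of genus~$0$ and coarea $26\pi$
over the cubic field of discriminant~$49$; its Hauptmodul has reduction
factor~$78$. Together with a seventh root of unity, its singular values
generate the Hilbert class fields of infinitely many sextic CM fields,
and we determine their heights up to a bounded error. We also obtain
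Shimura curves of arbitrarily large genus $g$ and gonality at most
$2(g-1)/13$.
\end{abstract}

\section{Introduction}

Let $K$ be the imaginary quadratic field of discriminant $D$, with ring
of integers $\Z[\omega]$. Its Hilbert class field is $K(j(\omega))$, and
for almost all $D$ the absolute logarithmic height $h(j(\omega))$ is
asymptotic to $3 \log |D|$. A singular value of another function that
lies in the same field is called a \emph{class invariant}. The best
known ones come from Weber's function $\wf$, a $24$-th root of a
Hauptmodul of level~$2$ \cite{Weber}. Their heights are only about
$\frac{1}{24} \log |D|$.

The gain is governed by the degree of the function \cite{EnMo02}, and it
can be measured in the same way on every Shimura curve. Let $\Gamma$ be a
congruence arithmetic Fuchsian group, acting on the upper half plane
$\HH$, and let $f$ be a non-constant rational function on
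$\Gamma \backslash \HH$. The \emph{reduction factor} of $f$ is
\begin{equation}\label{eq:r}
r(f) = \frac{3}{\pi} \cdot \frac{\area(\Gamma \backslash \HH)}{\deg f}.
\end{equation}
It does not change when $\Gamma$ is replaced by a subgroup of finite
index. For an elliptic modular function it is the usual quotient
$\deg j / \deg f$, so that $r(j) = 1$ and $r(\wf) = 72$.

Many class invariants have been found by means of Shimura's reciprocity
law, see for instance \cite{Gee,Schertz}, but to our knowledge none of
them has a factor above Weber's. Among the congruence subgroups of
genus~$0$ of the modular group, the largest index is indeed $72$
\cite{CuPa}. Br\"oker and Stevenhagen \cite{BrSt} deduce from
Abramovich's gonality bound \cite{Abramovich} that $r(f) < 100.83$, and
that $r(f) \leq 96$ under Selberg's eigenvalue conjecture. Houben and
Streng \cite{HoSt} pass to class polynomials in two variables, which
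escape this bound, and give examples that match the factor~$72$.

The spectral argument behind these bounds, see also \cite{Zograf},
applies to all congruence Fuchsian groups. Long, Maclachlan and Reid
\cite{LMR} use it to show that only finitely many of them have genus~$0$,
up to conjugacy. This leaves the question whether any of these groups
admits a function better than Weber's. We answer it in the affirmative.

Throughout, $\zeta$ is a primitive seventh root of unity,
$L = \Q(\zeta)$ and $F = \Q(\zeta + \zeta^{-1})$.

\begin{theorem}\label{th:main}
There are a congruence Fuchsian group $\Gamma$ of genus~$0$, derived from
a quaternion algebra over $F$, and a generator $\g$ of its function field
with the following properties.
\begin{enumerate}
\item
The area of $\Gamma \backslash \HH$ is $26 \pi$, so that $r(\g) = 78$.
\item
Let $D < 0$ be a fundamental discriminant with $21 \mid D$ and
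$\legendre{-D/7}{7} = -1$, and let $\tau \in \HH$ be a point with complex
multiplication by the maximal order of $E = F(\sqrt D)$. Then
$E(\zeta, \g(\tau))$ is the Hilbert class field of $E$.
\item
With $\chi_{E/F}$ the quadratic character of $E/F$, one has
\[
h(\g(\tau)) = \frac{1}{26} \log |D|
+ \frac{1}{39} \, \frac{L'}{L}(1, \chi_{E/F}) + O(1).
\]
As $D \to -\infty$ outside a set of density zero, the quotient
$h(j(\omega)) / h(\g(\tau))$ tends to $78$.
\end{enumerate}
\end{theorem}

The discriminants in (b) have positive density. The Hilbert class fields
of $K$ and of $E$ both have root discriminant $\rho$ of the order of
$|D|^{1/2}$. In these terms, $j$ gives generators of height about
$6 \log \rho$, Weber's function gives $\frac{1}{12} \log \rho$, and $\g$
gives $\frac{1}{13} \log \rho$.

We recall the necessary facts on Shimura curves in
\S\ref{sct:shimura}. The function $\g$ is constructed in
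\S\ref{sct:g} as the seventh root of a Hauptmodul. Two elliptic points of
order~$14$ take the role that the two cusps play for Weber's function.
The root is invariant under a congruence group because it defines a
\emph{Shimura covering}, that is, a cyclic covering attached to the
residue field of the quaternion algebra at a ramified prime. Such
coverings have been used in the study of rational points
\cite{Jordan,Skorobogatov}. The curve of genus~$1$ from which we start
belongs to the family enumerated by Voight \cite{Voight}.

In \S\ref{sct:invariants} we determine the fields generated by the
singular values, for a larger family of CM extensions of $F$, and
describe their conjugates. Heights are computed in \S\ref{sct:heights}.
The formula of Yuan and Zhang \cite{YuZh} for heights of CM points
assumes that no prime ramifies in both the CM field and the quaternion
algebra. This fails in our situation, so we use Colmez's formula for
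abelian fields instead.

The function $\g$ lives on a compact curve and produces class fields of
sextic fields. We do not decide whether $72$ is optimal among
\emph{elliptic} modular functions. Our result does show that this
optimality cannot follow from an argument valid for all congruence
Fuchsian groups, as the spectral one is.

\section{Singular values on Shimura curves}
\label{sct:shimura}

The field $F$ is totally real of degree~$3$ and narrow class number~$1$,
and $\zeta_F(-1) = -1/21$. Let $B$ be a quaternion algebra over $F$ that
is split at exactly one real place, and let $\OO$ be a maximal order of
$B$. The group $B_+^\times$ of elements of totally positive reduced norm
acts on $\HH$ through the split place. We write $\OO^1$ for the group of
elements of reduced norm~$1$ in $\OO$, and $\Gamma^1 = \OO^1/\{\pm 1\}$.
A group commensurable with $\Gamma^1$ is a \emph{congruence group} if it
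contains the image of $\{\gamma \in \OO^1 : \gamma \equiv 1 \bmod n\OO\}$
for some $n \geq 1$.

A cocompact Fuchsian group has signature $(g; e_1, \dots, e_k)$ if its
quotient has genus $g$ and elliptic points of orders $e_1, \dots, e_k$.
Repeated orders are indicated by exponents. The area of the quotient is
\begin{equation}\label{eq:GB}
2\pi \left( 2g - 2 + \sum_{i=1}^k \left( 1 - \frac{1}{e_i} \right) \right).
\end{equation}

Let $E$ be a totally imaginary quadratic extension of $F$. A point
$\tau \in \HH$ has \emph{complex multiplication by $\OO_E$} if it is the
fixed point of $E^\times$ for an $F$-embedding $E \subset B$ with
$\OO_E \subset \OO$. For a prime $\lf$ of $F$, let $\legendre{E}{\lf}$ be
$1$, $-1$ or $0$ according as $\lf$ is split, inert or ramified in $E$.
The volume formula and Eichler's embedding theorem take the following
form over $F$, see \cite[Ch.~III and IV]{Vigneras} or \cite{Voight}.

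\begin{theorem}\label{th:eichler}
Let $\lf$ run through the finite primes ramified in $B$. Then
\[
\area(\Gamma^1 \backslash \HH) = \frac{\pi}{21} \prod_\lf (\Norm \lf - 1),
\]
and the number of points of $\Gamma^1 \backslash \HH$ with complex
multiplication by $\OO_E$ is
\[
\# \operatorname{Cl}(E) \prod_\lf \left( 1 - \legendre{E}{\lf} \right).
\]
\end{theorem}

We denote finite ad\`eles and profinite completions by a hat. Let $U$ be
an open subgroup of $\widehat B^\times$ that contains $\widehat F^\times$,
is compact modulo $\widehat F^\times$ and satisfies
$\nrd(U) \supseteq \widehat \OO_F^\times$. Strong approximation gives
$\widehat B^\times = B_+^\times \widehat\OO^\times = B_+^\times U$. Hence
\[
X_U = B_+^\times \backslash \big( \HH \times \widehat B^\times / U \big)
= \Gamma_U \backslash \HH
\quad \text{with} \quad
\Gamma_U = (B_+^\times \cap U)/F^\times,
\]
and $\Gamma_U$ is a congruence group. The class of a pair $(z, b)$ is
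written $[z, b]$.

\begin{theorem}[Shimura \cite{Shimura}, see also \cite{Deligne}]
\label{th:shimura}
The curves $X_U$ have models over $F$, over which the natural maps
between them are defined, such that the following holds. If $E \subset B$
has the fixed point $\tau \in \HH$, then $[\tau, 1]$ is defined over the
maximal abelian extension of $E$, and the suitably normalised Artin
symbol of $t \in \widehat E^\times$ sends it to $[\tau, t]$.
\end{theorem}

\begin{corollary}\label{cor:field}
The field generated over $E$ by the point $[\tau, 1]$ of $X_U$ is the
class field belonging to $E^\times (U \cap \widehat E^\times)$.
\end{corollary}

\begin{proof}
We have $[\tau, t] = [\tau, 1]$ if and only if $t \in \gamma U$ for some
$\gamma \in B_+^\times$ fixing $\tau$. The stabiliser of $\tau$ is
$E^\times$.
\end{proof}

\section{The function $\g$}
\label{sct:g}

The prime $7$ is totally ramified in $F$, and $3$ is inert. Let $\p$ be
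the prime of norm~$7$ and $\q = 3\OO_F$ the prime of norm~$27$. From now
on, $B$ is the quaternion algebra over $F$ ramified exactly at $\p$, $\q$
and two real places.

\subsection{A curve of genus one and its quotient}

\begin{proposition}\label{prop:genus1}
The group $\Gamma^1$ has signature $(1; 2^4, 7^2)$ and coarea $52\pi/7$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:eichler}, the area is
$\frac{\pi}{21} \cdot 6 \cdot 26 = \frac{52\pi}{7}$.

An elliptic point of order $e$ is fixed by a root of unity of order $2e$
in $\OO$, which is quadratic over $F$. So $e$ is $2$, $3$ or $7$. The
corresponding rings $\OO_F[i]$, $\OO_F[\frac{1+\sqrt{-3}}{2}]$ and
$\Z[\zeta]$ are maximal orders, and Theorem~\ref{th:eichler} counts the
points of each kind.

The fields $L$ and $L(i)$ have class number~$1$
\cite[Ch.~11]{Washington}. So has $F(i)$, since $L(i)/F(i)$ is a ramified
quadratic extension. The behaviour of $\p$ and $\q$ in the first two
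fields of the following table is read off from the residues of $7$ and
$27$ modulo $4$ and $3$. In the third one, $\q$ is inert because $3$ is a
primitive root modulo~$7$.
\[
\begin{array}{|c|c||c|c||c|}\hline
e & E & \p & \q & \text{number of points} \\ \hline
2 & F(i) & \text{inert} & \text{inert} & 4 \\
3 & F(\sqrt{-3}) & \text{split} & \text{ramified} & 0 \\
7 & L & \text{ramified} & \text{inert} & 2 \\ \hline
\end{array}
\]
Now \eqref{eq:GB} gives
$2g - 2 = \frac{26}{7} - 4 \cdot \frac12 - 2 \cdot \frac67 = 0$.
\end{proof}

We fix an embedding $\Z[\zeta] \subset \OO$ and denote its fixed point by
$z_0 \in \HH$. Since $B_\p$ is a division algebra, $B_\p^\times$ is
compact modulo its centre. So we may consider
\[
U_0 = \widehat F^\times B_\p^\times \widehat\OO^\times,
\qquad \Gamma_0 = \Gamma_{U_0}, \qquad Y = X_{U_0}.
\]

\begin{proposition}\label{prop:Y}
The group $\Gamma_0$ has signature $(0; 2^4, 14^2)$ and coarea $26\pi/7$.
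\end{proposition}

\begin{proof}
The reduced norm of $w = 1 - \zeta$ is a totally positive generator
of~$\p$, so $w$ defines an element of $\Gamma_0$. Consider the
homomorphism $\Gamma_0 \to \Z/2\Z$ given by the valuation of the reduced
norm at $\p$; it is non-trivial on $w$. An element of its kernel can be
scaled into $\OO^\times$, as $F$ has class number~$1$. It can then be
scaled into $\OO^1$, as the totally positive units of $F$ are squares.
Hence $\Gamma^1$ has index~$2$ in $\Gamma_0$, which gives the area.

The element $w$ induces a non-trivial involution of the curve
$\Gamma^1 \backslash \HH$ of genus~$1$, and it fixes $z_0$. By the Hurwitz
formula, the involution has exactly four fixed points, and $Y$ has
genus~$0$.

The involution permutes the two points of order~$7$ and fixes one of
them, hence both. They give two points of order~$14$ on $Y$. If it fixed
a point of order~$2$, then $\Gamma_0$ would contain an element of
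order~$4$, represented by $1 + i$ with $i^2 = -1$. Its reduced norm $2$
has odd valuation at the prime $2\OO_F$, which is impossible in $U_0$.
So the four points of order~$2$ give two points of order~$2$ on $Y$, and
the remaining two fixed points give two more.
\end{proof}

\subsection{The seventh root}

The residue field of the maximal order $\OO_\q$ of $B_\q$ is $\FF_{729}$.
Its multiplicative group has order $728 = 7 \cdot 104$. Denoting
reduction by $u \mapsto \tilde u$, we define
\[
\psi : F_\q^\times \OO_\q^\times \longrightarrow \mu_7(\FF_{729}),
\qquad 3^k u \longmapsto \tilde u^{104}
\quad (k \in \Z,\ u \in \OO_\q^\times).
\]
This character is trivial on $F_\q^\times$, because
$\# \FF_{27}^\times = 26$ divides $104$. We view it as a character of
$U_0$ through the component at $\q$, and hence also as a character of
$\Gamma_0$.

Let $U \subset U_0$ be its kernel. The quotient $\nrd(U_0)/\nrd(U)$ is
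killed by~$7$. It is also killed by $2$, since $U$ contains
$\widehat F^\times$. So it is trivial, and the results of
\S\ref{sct:shimura} apply to $U$. We put $\Gamma = \Gamma_U$ and
$X = X_U$.

\begin{theorem}\label{th:curve}
The congruence group $\Gamma$ has signature $(0; 2^{30})$ and coarea
$26\pi$. The map $X \to Y$ is a cyclic covering of degree~$7$, branched
exactly at the two points of order~$14$.
\end{theorem}

\begin{proof}
Let $\xi \in \OO$ be a primitive seventh root of unity. Since the residue
characteristic is~$3$, its reduction $\tilde \xi$ has order~$7$. As
$7 \nmid 104$, we have $\psi(\xi) \neq 1$. So $\psi$ maps the stabiliser
of each point of order~$14$ onto $\mu_7$. In particular, $\Gamma$ is
normal of index~$7$ in $\Gamma_0$, and its coarea is $26\pi$. On the
stabilisers of order~$2$, the character $\psi$ is necessarily trivial.

Thus $X \to Y$ is totally ramified at two points and unramified
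elsewhere, and the genus of $X$ satisfies
\[
2g - 2 = 7 \cdot (-2) + 2 \cdot 6 = -2.
\]
There are $28$ points of order~$2$ above those of $Y$, and one more above
each point of order~$14$.
\end{proof}

Let $P_0 = [z_0, 1]$ and $P_\infty$ be the two ramification points
on~$X$.

\begin{proposition}\label{prop:g}
There is a function $\g \in L(X)$ with divisor $P_0 - P_\infty$, unique
up to a factor in $L^\times$. It satisfies $L(X) = L(\g)$ and
$L(Y) = L(\g^7)$.
\end{proposition}

\begin{proof}
As $L$ has class number~$1$, we have
$\widehat L^\times = L^\times \widehat \OO_L^\times$. As $\psi(\zeta)$
generates $\mu_7$, we also have
$\widehat \OO_L^\times = \langle \zeta \rangle (U \cap \widehat\OO_L^\times)$.
By Corollary~\ref{cor:field}, the point $P_0$ is rational over $L$. The
set $\{P_0, P_\infty\}$ is the ramification locus of a morphism defined
over $F$, so $P_\infty$ is rational over $L$, too.

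Since $X$ has genus~$0$, the function $\g$ exists and generates $L(X)$.
The divisor of $\g^7$ is the pull-back of the divisor of a generator of
$L(Y)$, so these two functions differ by a factor in $L^\times$.
\end{proof}

We fix such a function once and for all. It has degree~$1$, so
$r(\g) = 78$ by \eqref{eq:r}. This proves Theorem~\ref{th:main}(a).

\section{Class invariants}
\label{sct:invariants}

\subsection{The fields generated by singular values}

Let $E$ be a totally imaginary quadratic extension of $F$ in which
neither $\p$ nor $\q$ splits. By Theorem~\ref{th:eichler}, there is a
point $\tau$ with complex multiplication by $\OO_E$. We denote by $H$ the
Hilbert class field of $E$, by $\sigma(\af)$ the Artin symbol of an ideal
$\af$, and by $\PP$ the prime of $E$ above $\p$. In general, passing from
$\g^7(\tau)$ to $\g(\tau)$ may enlarge the field. This does not happen
when $\q$ ramifies in $E$.

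\begin{theorem}\label{th:invariant}
Assume that $\q$ is ramified in $E$. Then $\g(\tau) \neq 0, \infty$, and
the following hold.
\begin{enumerate}
\item
If $\p$ is inert in $E$, then $E(\zeta, \g(\tau)) = H(\zeta)$.
\item
If $\p$ is ramified in $E$, then $\zeta$ and $\g(\tau)$ lie in $H$. If
moreover $E_\PP$ is not isomorphic to $F_\p(\zeta)$ over $F_\p$, then
$E(\zeta, \g(\tau)) = H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P = [\tau, 1]$. Since $\q$ is inert in $L$, we have $E \neq L$. So
$P$ differs from $P_0$ and $P_\infty$, whose CM field is $L$.

The prime of $E$ above $\q$ has residue field $\FF_{27}$. Hence $\psi$ is
trivial on $\widehat \OO_E^\times$, and
\[
U \cap \widehat E^\times = U_0 \cap \widehat E^\times
= \widehat F^\times E_\PP^\times \widehat \OO_E^\times.
\]
As $F$ has class number~$1$, Corollary~\ref{cor:field} shows that $E(P)$
is the subfield of $H$ fixed by $\sigma(\PP)$. By
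Proposition~\ref{prop:g},
\[
E(\zeta, \g(\tau)) = E(P)(\zeta).
\]
If $\p$ is inert, then $\PP$ is principal, and (a) follows.

Now let $\p$ be ramified. The extension $L/F$ is unramified at the finite
primes other than $\p$. At $\p$, both $L/F$ and $E/F$ are tamely ramified
of degree~$2$. So $E(\zeta)/E$ is unramified, and $\zeta \in H$. The
ideal $\PP^2$ is principal, so $\sigma(\PP)$ has order at most~$2$. If
$E_\PP$ is not isomorphic to $F_\p(\zeta)$, then $\PP$ is inert in
$E(\zeta)$. Thus $\sigma(\PP)$ moves $\zeta$, and $E(P)(\zeta) = H$.
\end{proof}

For $E = F(\sqrt D)$ with $D < 0$ a fundamental discriminant, the primes
$\q$ and $\p$ both ramify in $E$ when $21 \mid D$. Since
$L = F(\sqrt{-7})$, the last condition of the theorem then says that
$-D/7$ is not a square modulo~$7$. This proves
Theorem~\ref{th:main}(b).

\subsection{Explicit Galois action}

The conjugates of $\g(\tau)$ are again singular values of $\g$, provided
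that the representatives are normalised with respect to $\psi$.

\begin{proposition}\label{prop:conjugates}
For every ideal $\af$ of $\OO_E$ prime to $3$, there is
$\alpha_\af \in B_+^\times$ such that $\af\OO = \alpha_\af \OO$ and
$\psi(\alpha_\af) = 1$. Under all the assumptions of
Theorem~\ref{th:invariant}(b), the minimal polynomial of $\g(\tau)$ over
$E(\zeta)$ is
\[
\prod_\af \big( T - \g(\alpha_\af^{-1} \tau) \big),
\]
where $\af$ runs through representatives prime to $3$ of the ideal
classes whose Artin symbol fixes $\zeta$.
\end{proposition}

\begin{proof}
Let $t$ be an id\`ele of $E$ that generates $\af$ and has component~$1$
at~$\q$. Write $t = \alpha u$ with $\alpha \in B_+^\times$ and
$u \in \widehat\OO^\times$. Then $\af\OO = \alpha\OO$ and
$\psi(\alpha)\psi(u) = 1$. After replacing $(\alpha, u)$ by
$(\alpha\zeta^k, \zeta^{-k}u)$ for a suitable $k$, we have
$\psi(\alpha) = 1$ and $u \in U$. Hence
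\[
[\tau, t] = [\tau, \alpha] = [\alpha^{-1}\tau, 1].
\]
Since $\g$ is defined over $L$, the assertion follows from
Theorems~\ref{th:shimura} and~\ref{th:invariant}.
\end{proof}

\section{Heights and comparison with Weber's function}
\label{sct:heights}

We relate the height of $\g(\tau)$ to the stable Faltings height $\hF$ of
an abelian variety with complex multiplication. All implied constants
depend only on the choices made in \S\ref{sct:g}.

\subsection{A family of abelian sixfolds}

The following is a special case of Shimura's construction in
\cite{Shimura}. Write
\[
B \otimes_\Q \R = \mathrm M_2(\R) \times B_2 \times B_3,
\]
where $B_2$ and $B_3$ are copies of Hamilton's quaternions. Let
$\delta \in \Z[\zeta] \subset \OO$ be a square root of $-7$. We may assume
that its first component is
$\pm\sqrt 7 \left( \begin{smallmatrix} 0 & -1 \\ 1 & 0
\end{smallmatrix} \right)$. The form
\[
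\langle x, y \rangle = \operatorname{Tr}_{F/\Q} \trd(x \delta \bar y)
\]
is alternating, integral on $\OO$ and invariant under left multiplication
by $\OO^1$.

For $z \in \HH$, identify $\mathrm M_2(\R)$ with $\C^2$ through
$x \mapsto (1, -z)\,x$. On this factor, $\langle x, y \rangle$ is a
non-zero constant times $\det(x_1, y_1) + \det(x_2, y_2)$, where $x_k$
and $y_k$ denote the columns. After changing the sign of $\delta$ if
necessary, it is therefore a positive Riemann form for every $z$. On
$B_2$ and $B_3$ we have
\[
\langle x\delta, y\delta \rangle = 7 \langle x, y \rangle
\quad\text{and}\quad
\langle x\delta, x \rangle = -14 \nrd(x).
\]
We give these two factors the complex structure of right multiplication
by $\pm\delta/\sqrt 7$, with the sign that makes the form positive. Then
\[
A_z = (\C^2 \times B_2 \times B_3)/\OO
\]
is a holomorphic family of polarised abelian varieties of dimension~$6$,
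on which $\Z[\zeta]$ acts from the right.

\begin{lemma}\label{lem:type}
Let $D < 0$ be a fundamental discriminant different from $-7$, and let
$\tau$ have complex multiplication by the maximal order of
$E = F(\sqrt D)$. Then $A_\tau$ admits an isogeny of degree at most
$7^{12}$ to an abelian variety with complex multiplication by the maximal
order of $M = \Q(\sqrt D, \zeta)$. If the embeddings of $M$ are suitably
identified with
$\operatorname{Gal}(M/\Q) = \{\pm 1\} \times (\Z/7\Z)^\times$, its type
is
\[
\Phi = \{(1, 1), (1, -1)\} \cup \{(\pm 1, a), (\pm 1, b)\}
\]
for some $a \in \{\pm 2\}$ and $b \in \{\pm 3\}$.
\end{lemma}

\begin{proof}
The row $(1, -\tau)$ is an eigenvector of $E$, so left multiplication by
$\OO_E$ is holomorphic on $A_\tau$. Together with the right action, it
gives an action of the order
$\OO_E \otimes_{\OO_F} \Z[\zeta] = \OO_E[\zeta]$ of the field $M$ of
degree~$12$. The conductor of this order contains $\zeta - \zeta^{-1}$,
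hence also $7$. So the $\OO_M$-module generated by the lattice $\OO$
contains $\OO$ with index at most $7^{12}$.

On the factor $\C^2$ of the tangent space, $E$ acts through a single
embedding, and $L$ through two complex conjugate ones. On each of $B_2$
and $B_3$, it is $L$ that acts through a single embedding, and $E$
through two complex conjugate ones. This gives the type.
\end{proof}

\begin{proposition}\label{prop:faltings}
For $\tau$ as in Lemma~\ref{lem:type}, one has
\[
\hF(A_\tau) = 13 \, h(\g(\tau)) + O(1).
\]
\end{proposition}

\begin{proof}
The group $\Gamma' = \{\gamma \in \OO^1 : \gamma \equiv 1 \bmod 3\OO\}$
is torsion-free and embeds into $\Gamma$. Let
$X' = \Gamma' \backslash \HH$. The covering $\varphi : X' \to X$ has
ramification index~$2$ at all points above the $30$ elliptic points, and
it is unramified elsewhere. The elliptic points are CM points and thus
algebraic, so $X'$ and $\varphi$ are defined over $\Qbar$.

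Left multiplication by $\gamma \in \Gamma'$ induces an isomorphism
$A_z \to A_{\gamma z}$ that respects the polarisation and the level~$3$
structure. We obtain a morphism from the projective curve $X'$ to a fine
moduli space of polarised abelian varieties. It sends infinitely many
algebraic points to algebraic points, namely the CM points of
Lemma~\ref{lem:type}. So it is defined over $\Qbar$. Let $\lambda$ be the
determinant of the Hodge bundle of the resulting abelian scheme over
$X'$. Since $X'$ is projective, $\hF$ is a Weil height on $X'$ associated
to $\lambda$, see \cite{Faltings}.

If the first component of $\gamma$ has lower row $(c, d)$, then
\[
(1, -\gamma z)\,\gamma = (cz + d)^{-1} (1, -z).
\]
So $\gamma$ acts on $\C^2$ with determinant $(cz+d)^{-2}$, which is the
derivative of $z \mapsto \gamma z$. On $B_2$ and $B_3$ it acts with
determinant $\nrd(\gamma) = 1$. Therefore $\lambda$ is the canonical
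bundle of $X'$.

Let $K_X$ be a canonical divisor of $X$ and $R$ the sum of the elliptic
points. By the Hurwitz formula, the class of $\lambda$ in
$\operatorname{Pic}(X') \otimes \Q$ is $\varphi^*(K_X + \frac12 R)$. The
divisor $K_X + \frac12 R$ has degree $-2 + 15 = 13$, and as $X$ has
genus~$0$, its class is that of $13 P_\infty$. The result follows from
the functoriality of Weil heights.
\end{proof}

\subsection{The height formula}

We use the abelian case of Colmez's conjecture. It is proved in
\cite{Colmez} up to a rational multiple of $\log 2$, which is removed in
\cite{Obus}.

\begin{theorem}[Colmez, Obus]\label{th:colmez}
Let $M$ be an abelian CM field of degree $2n$, and let $A$ be an abelian
variety with complex multiplication by $\OO_M$, of type
$\Phi \subset \operatorname{Gal}(M/\Q)$. Then
\[
\hF(A) = - \frac1n \sum_{\chi}
\Big| \sum_{\phi \in \Phi} \chi(\phi) \Big|^2
\left( \frac12 \frac{L'}{L}(0, \chi) + \frac14 \log f_\chi \right)
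+ c\,n.
\]
Here $\chi$ runs through the odd characters of $M$, viewed as primitive
Dirichlet characters of conductor $f_\chi$, and $c$ is a constant that
depends only on the normalisation of $\hF$.
\end{theorem}

\begin{theorem}\label{th:height}
For $D$, $E$ and $\tau$ as in Lemma~\ref{lem:type}, one has
\[
h(\g(\tau)) = \frac{1}{26} \log |D|
+ \frac{1}{39} \, \frac{L'}{L}(1, \chi_{E/F}) + O(1).
\]
\end{theorem}

\begin{proof}
An isogeny of degree $m$ changes $\hF$ by at most $\frac12 \log m$
\cite{Faltings}. So up to $O(1)$, the height $\hF(A_\tau)$ is given by
Theorem~\ref{th:colmez} with $n = 6$ and the type of
Lemma~\ref{lem:type}.

Three of the odd characters of $M$ are the odd characters modulo~$7$,
and their contribution is bounded. The other three are induced by
$\chi_D \nu$, where $\chi_D$ is the character of $\Q(\sqrt D)$ and $\nu$
runs through the even characters modulo~$7$. For each of these,
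\[
\sum_{\phi \in \Phi} \chi(\phi) = 2
\quad\text{and}\quad
\log f_\chi = \log |D| + O(1).
\]
The product of their $L$-functions is $L(s, \chi_{E/F})$, and they are
permuted by complex conjugation. The functional equation gives
\[
-\frac{L'}{L}(0, \chi) = \log f_\chi + \frac{L'}{L}(1, \bar\chi) + O(1).
\]
Altogether,
\[
\hF(A_\tau) = \frac46 \left( \frac34 \log |D|
+ \frac12 \frac{L'}{L}(1, \chi_{E/F}) \right) + O(1).
\]
It remains to divide by $13$, according to
Proposition~\ref{prop:faltings}.
\end{proof}

The corresponding formula for $j$ is well known, cf.~\cite{GrSt}. It
follows from Theorem~\ref{th:colmez} with $n = 1$ and the comparison of
$h(j)$ with $12\,\hF$ in \cite{Silverman}:
\begin{equation}\label{eq:j}
h(j(\omega)) = 3 \log |D| + 6 \, \frac{L'}{L}(1, \chi_D)
+ O\big(\log(2 + h(j(\omega)))\big).
\end{equation}

\begin{corollary}\label{cor:78}
As $D \to -\infty$ through the discriminants of Lemma~\ref{lem:type},
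outside a set of density zero,
\[
h(\g(\tau)) \sim \frac{1}{26} \log |D| \sim \frac{1}{78} \, h(j(\omega)).
\]
\end{corollary}

\begin{proof}
Let $x/2 < |D| \leq x$ and $y = (\log x)^{40}$. Denote by
$N(\sigma, y, \chi)$ the number of zeros $\beta + i\gamma$ of
$L(s, \chi)$ with $\beta \geq \sigma$ and $|\gamma| \leq y$. By
\cite[Th.~12.2]{Montgomery}, the sum of $N(9/10, y, \chi)$ over the
primitive characters of conductor at most $7x$ is
$O\big((x^2 y)^{2/9} (\log x)^{14}\big)$.

Each such character comes from a bounded number of pairs $(D, \nu)$. So
for all but $O(x^{1/2})$ values of $D$, none of the three characters
$\chi$ induced by the $\chi_D\nu$ has a zero in this rectangle. Perron's
formula, with the contour moved to $\Re s = 19/20$, then yields
\[
-\frac{L'}{L}(1, \chi) = \sum_{m \leq y} \frac{\Lambda(m)\chi(m)}{m} + O(1)
= O(\log\log x).
\]
Insert this into Theorem~\ref{th:height} and \eqref{eq:j}.
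\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{Comparison and gonality}

Table~\ref{tab:comparison} places $\g$ next to some classical
Hauptmoduln; $\gamma_2$ is the cube root of $j$, and a cusp is recorded
as a point of order $\infty$. The last four lines show the parallel with
Weber's construction. The root extracted here is of much smaller order,
but the curve on which it is extracted is larger.

\begin{table}[ht]
\caption{Hauptmoduln and their reduction factors}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|c|c|c|c|}\hline
f & \text{signature} & \text{area} & r(f) \\ \hline
j & (0; 2, 3, \infty) & \pi/3 & 1 \\
\gamma_2 & (0; 2^3, \infty) & \pi & 3 \\ \hline
\wf^{24} & (0; 2, \infty^2) & \pi & 3 \\
\wf & (0; 2^{24}, \infty^2) & 24\pi & 72 \\ \hline
\g^7 & (0; 2^4, 14^2) & 26\pi/7 & 78/7 \\
\g & (0; 2^{30}) & 26\pi & 78 \\ \hline
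\end{array}
\]
\end{table}

The room for further improvement is limited. The inequality of Yang and
Yau \cite{YaYa} reads $\lambda_1 \cdot \area \leq 8\pi \deg f$, where
$\lambda_1$ is the first non-zero eigenvalue of the Laplacian. For
congruence groups, $\lambda_1 \geq 975/4096$ by the Jacquet--Langlands
correspondence and \cite{KiSa,BlBr}. So $r(f) \leq 24/\lambda_1 < 100.83$
on every Shimura curve.

The same constant governs gonality. Weber's function gives modular
curves of large genus $g$ with gonality at most $(1/6 + o(1))\,g$, and
$\g$ lowers this ratio.

\begin{corollary}\label{cor:gonality}
Let $\Gamma''$ be a torsion-free congruence subgroup of $\Gamma$. Then
the genus $g$ and the gonality $d$ of $\Gamma'' \backslash \HH$ satisfy
\[
\frac{975}{8192}\,(g - 1) \leq d \leq \frac{2}{13}\,(g - 1).
\]
In particular, the constant in Abramovich's linear bound for Shimura
curves cannot be raised above $2/13$.
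\end{corollary}

\begin{proof}
The curve has area $4\pi(g-1)$. The lower bound is Abramovich's, in the
form just recalled. The degree of $\g$ on the curve is
$[\Gamma : \Gamma''] = 4\pi(g-1)/(26\pi)$. Principal congruence subgroups
of level $3n$ provide examples of arbitrarily large genus.
\end{proof}

\section{Outlook}

The supremum of the reduction factors on Shimura curves lies between $78$
and $100.83$, and we do not claim that $\g$ is optimal. For functions of
degree~$1$ the optimum could in principle be determined, since by
\cite{LMR} only finitely many groups are involved. The example of $X$
shows that such a search has to include the Shimura coverings of
Atkin--Lehner quotients.

We have characterised $\g$ by its divisor and its field of definition,
which suffices for all the results above. To compute the polynomials of
Proposition~\ref{prop:conjugates} numerically, one would also need the
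coordinates of the elliptic points of $Y$ and its uniformising
differential equation. The methods of \cite{Elkies} are designed for
this kind of task.

Finally, it remains open whether a factor above $72$ can be reached with
a quaternion algebra over $\Q$, split or not. This is what would be
needed to improve on Weber in this way for the class fields of imaginary
quadratic fields themselves.

\end{document}
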